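# A short proof that vanishing of Littlewood–Richardson polynomials is in P

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adve, Robichaux and Yong proved that the vanishing of a Littlewood–Richardson polynomial can be decided in strongly polynomial time. We give a short proof. We show that the polynomial vanishes if and only if a single ordinary Littlewood–Richardson coefficient does, and that the indices of this coefficient are explicit linear functions of the input. The reduction uses only textbook facts about Schur functions and symmetric groups. Its main step writes a specialization of the polynomial as a positive multiple of the trace of a product of two orthogonal projections.

## 1. Introduction

Fix $n\ge1$. Let $\mathcal P_n$ be the set of partitions with at most $n$ parts, and let $\delta=(n-1,\dots,1,0)$. Put $(x|Y)^k=(x-y_1)\cdots(x-y_k)$, and for $b\in\mathbb Z_{\ge0}^n$ put
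$$a_b=\det\big[(x_i|Y)^{b_j}\big]_{i,j=1}^n .$$
Thus $a_\delta=\prod_{i<j}(x_i-x_j)$. The *factorial Schur polynomial* of $\lambda\in\mathcal P_n$ is $s_\lambda(X;Y)=a_{\lambda+\delta}/a_\delta$. This agrees with the definition by tableaux [M1], which [AdRY] states in terms of plus diagrams. The *Littlewood–Richardson (LR) polynomials* $C_{\lambda\mu}^\nu\in\mathbb Z[Y]$ are defined by
$$s_\lambda(X;Y)\,s_\mu(X;Y)=\sum_{\nu\in\mathcal P_n}C_{\lambda\mu}^\nu\,s_\nu(X;Y).\tag{1}$$
Setting $Y=0$ gives the Schur polynomials $s_\lambda(X)$ and the ordinary LR coefficients $c_{\lambda\mu}^\nu$.

**Theorem 1** (Adve–Robichaux–Yong [AdRY]). *Given $\lambda,\mu,\nu\in\mathcal P_n$ with parts written in binary, one can decide in strongly polynomial time whether $C_{\lambda\mu}^\nu=0$.*

Strongly polynomial means that the number of arithmetic operations and comparisons is polynomial in $n$, and that every number computed has bit length polynomial in the input length.

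### Previous work

De Loera–McAllister [DM] and Mulmuley–Narayanan–Sohoni [MNS] proved the theorem for ordinary LR coefficients. They used the Knutson–Tao saturation theorem [KT] and Tardos's linear programming algorithm [T].

The proof in [AdRY] passes from coefficients to polynomials with four further ingredients:

1. the Thomas–Yong rule for $C_{\lambda\mu}^\nu$ in terms of edge-labeled tableaux, proved by an equivariant jeu de taquin [TY];
2. a theorem that row and column reading give the same lattice condition on these tableaux;
3. a new polytope, with a construction of an edge-labeled tableau from each of its lattice points;
4. the equivariant saturation theorem of Anderson–Richmond–Yong [AnRY].

The proof of the last item uses the Thomas–Yong rule, the solution of Horn's eigenvalue problem [K, KT], and a double induction based on a result of Fulton [F].

The following criterion is also known. It is essentially [AnRY, Proposition 2.1], where it is deduced from the Thomas–Yong rule.

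**Proposition 2.** *For $\lambda,\mu,\nu\in\mathcal P_n$, we have $C_{\lambda\mu}^\nu\ne0$ if and only if*
$$\mu\subseteq\nu\quad\text{and}\quad c_{\lambda\kappa}^\nu>0\ \text{ for some }\kappa\subseteq\mu.\tag{$*$}$$

Quoting this criterion would let one bypass items 2 and 3, but would leave the two deep inputs, items 1 and 4. Chen, Fan, Xiong and Yao [CFXY] recently conjectured an extension of the criterion to double Schubert polynomials, and proved cases of it that include Grassmannians. A geometric proof of their conjecture is given in the preprint [Z+]. I know of no earlier proof of Theorem 1 that avoids equivariant saturation.

### What is new

We remove all four ingredients. First, we prove Proposition 2 directly from the determinant definition. Second, we deduce the following reduction. To my knowledge, both this proof and the reduction are new.

**Theorem 3.** *Let $\lambda,\mu,\nu\in\mathcal P_n$ and $d=|\lambda|+|\mu|-|\nu|$. Then $C_{\lambda\mu}^\nu=0$ unless $d\ge0$ and $\lambda,\mu\subseteq\nu$. If these conditions hold, put $M=nd$, $L=\nu_1+M$, and*
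$$\begin{aligned}
\tilde\lambda&=(L+nd,\ \dots,\ L+d,\ L,\ \ \lambda_1,\dots,\lambda_n),\\
\tilde\mu&=(\mu_1+M,\ \dots,\ \mu_n+M,\ M),\\
\tilde\nu&=(L+(n+1)d,\ \dots,\ L+2d,\ L+d,\ \ \nu_1+M,\dots,\nu_n+M).
\end{aligned}$$
*Then $C_{\lambda\mu}^\nu\ne0$ if and only if $c_{\tilde\lambda\tilde\mu}^{\tilde\nu}\ne0$.*

The proof of Theorem 3 uses no saturation theorem and no equivariant LR rule or positivity theorem. The results of Knutson–Tao and Tardos, on which the earlier proof also depends, enter only in Section 5, to test the one ordinary coefficient. Equivariant saturation becomes a corollary.

## 2. Textbook facts

We use basic properties of Schur functions [M2, Ch. I; S, Ch. 7]. In particular, $s_{\nu/\lambda}=\sum_\kappa c_{\lambda\kappa}^\nu s_\kappa$ is nonzero exactly when $\lambda\subseteq\nu$. Also, $c_{\lambda\kappa}^\nu>0$ forces $\lambda,\kappa\subseteq\nu$ and $|\lambda|+|\kappa|=|\nu|$.

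Let $f^{\nu/\lambda}$ be the number of standard tableaux of shape $\nu/\lambda$, taken to be $0$ if $\lambda\not\subseteq\nu$. Write $[N]=\{1,\dots,N\}$. For $\nu\vdash N$, let $V^\nu$ be the irreducible real orthogonal representation of $S_N$, with character $\chi^\nu$ and dimension $f^\nu$. For a standard tableau $T$, let $T[k]$ be the shape occupied by $1,\dots,k$.

**(A) Aitken's determinant** [S, Cor. 7.16.3]. For $\lambda,\omega\in\mathcal P_n$, the determinant $\det[1/(\omega_i-\lambda_j-i+j)!]_{i,j=1}^n$ equals $f^{\omega/\lambda}/(|\omega|-|\lambda|)!$ if $\lambda\subseteq\omega$, and $0$ otherwise. Here $1/k!=0$ for $k<0$.

**(B) Restriction** [S, §7.18]. For $\kappa\vdash k$ and $\lambda\vdash N-k$, the multiplicity of $V^\kappa\otimes V^\lambda$ in the restriction of $V^\nu$ to $S_k\times S_{N-k}$ is $c_{\lambda\kappa}^\nu$. The multiplicity of $V^\kappa$ in the restriction to $S_k$ is $f^{\nu/\kappa}$.

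**(C) Young's orthogonal form** [JK, §3.4]. The space $V^\nu$ has an orthonormal basis $(v_T)$ indexed by the standard tableaux of shape $\nu$. For $\kappa\vdash k$, the $v_T$ with $T[k]=\kappa$ span the $\kappa$-isotypic component for $S_k$. If swapping $i$ and $i+1$ in $T$ gives a standard tableau $T'$, then
$$(i\ \ i{+}1)\,v_T=p\,v_T+q\,v_{T'}\qquad\text{for real numbers $p,q$ with }q\ne0.$$

## 3. Proof of the criterion

Let $g_{\lambda\mu}^\nu$ be the value of $C_{\lambda\mu}^\nu$ at $y_j=j-1$. For a finite set $A$ and a partition $\lambda\vdash|A|$, put
$$E_\lambda^A=\sum_{w\in S_A}\chi^\lambda(w)\,w .$$
As $\lambda$ varies, these elements form a basis of the center of $\mathbb RS_A$. In any orthogonal representation of $S_A$, the element $E_\lambda^A$ acts as $|\lambda|!/f^\lambda$ times the orthogonal projection onto the $\lambda$-isotypic component. Sums involving $E_\lambda^A$ always run over sets with $|A|=|\lambda|$.

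The first lemma combines two known ideas. Formula (2) below is due to Okounkov and Olshanski [OO], and grouping products by the union of their supports is the method of Ivanov and Kerov [IK]. An alternating formula for the same numbers appears in [MS, §4].

**Lemma 4.** *For $\lambda,\mu,\nu\in\mathcal P_n$ and $N=|\nu|$,*
$$N!\,g_{\lambda\mu}^\nu=\sum_{A\cup B=[N]}\operatorname{tr}_{V^\nu}\big(E_\lambda^AE_\mu^B\big).$$

*Proof.* Let $\omega\in\mathcal P_n$ and $r=|\omega|$. For $\rho\in\mathcal P_n$, let $\phi_\rho(\omega)$ be the value of $s_\rho(X;Y)$ at $X=\omega+\delta$ and $y_j=j-1$. At this point $(x_i|Y)^k=x_i!/(x_i-k)!$. Applying (A) to $a_{\rho+\delta}$ and $a_\delta$ gives
$$\phi_\rho(\omega)=\binom r{|\rho|}\,|\rho|!\;\frac{f^{\omega/\rho}}{f^\omega}.\tag{2}$$
This is nonzero exactly when $\rho\subseteq\omega$.

For any partition $\rho$, the element $Z_\rho=\sum_{A\subseteq[r]}E_\rho^A$ is central in $\mathbb RS_r$, so it acts on $V^\omega$ as a scalar. By (B), each summand has trace $|\rho|!\,f^{\omega/\rho}$. The scalar is therefore $\phi_\rho(\omega)$ if $\rho\in\mathcal P_n$, and $0$ otherwise.

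For a finite set $U$, the left side of the next equation is central in $\mathbb RS_U$, so there are real numbers $t_\rho$ with
$$\sum_{A\cup B=U}E_\lambda^AE_\mu^B=\sum_{\rho\,\vdash|U|}t_\rho E_\rho^U .\tag{3}$$
Relabeling $U$ shows that $t_\rho$ depends only on $\lambda,\mu,\rho$. Summing (3) over all $U\subseteq[r]$ gives $Z_\lambda Z_\mu=\sum_\rho t_\rho Z_\rho$. Acting on $V^\omega$, we obtain
$$\phi_\lambda(\omega)\phi_\mu(\omega)=\sum_{\rho\in\mathcal P_n}t_\rho\,\phi_\rho(\omega)\qquad\text{for every }\omega\in\mathcal P_n .$$
By (1), the numbers $g_{\lambda\mu}^\rho$ satisfy the same equations. By (2), these equations are triangular with nonzero diagonal, so $t_\rho=g_{\lambda\mu}^\rho$ for all $\rho\in\mathcal P_n$. Now take $U=[N]$ in (3) and take traces on $V^\nu$. The right side gives $N!\,t_\nu$. ∎

**Lemma 5.** *We have $g_{\lambda\mu}^\nu\ne0$ if and only if $(*)$ holds.*

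*Proof.* Put $N=|\nu|$, $k=N-|\lambda|$ and $m=|\mu|$. We may assume $0\le k\le m\le N$, since otherwise $(*)$ fails and the sum in Lemma 4 is empty. Every pair in that sum is then conjugate under $S_N$ to
$$A=\{k+1,\dots,N\},\qquad B=[m],$$
so all the traces are equal. Let $\Pi$ be the orthogonal projection of $V^\nu$ onto its $\lambda$-isotypic component for this $S_A$. By (C), $g_{\lambda\mu}^\nu$ is a positive multiple of
$$\sum_{T:\ T[m]=\mu}\langle\Pi v_T,v_T\rangle=\sum_{T:\ T[m]=\mu}\|\Pi v_T\|^2.\tag{4}$$

We claim that whether $\Pi v_T=0$ depends only on $T[k]$. For $i\ne k$, the projection $\Pi$ commutes with $(i\ \ i{+}1)$. So if $T'$ is a standard tableau obtained from $T$ by such a swap, (C) shows that $\Pi v_T=0$ implies $\Pi v_{T'}=0$.

These swaps connect any two standard tableaux $T\neq R$ of shape $\nu$ with $T[k]=R[k]$. Indeed, some entries $i,i+1$ of $T$ occupy boxes that $R$ orders oppositely. These boxes share no row or column, and $i\ne k$. Swapping the two entries keeps $T$ standard and lowers the number of pairs of boxes that $T$ and $R$ order oppositely. This proves the claim.

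The $v_T$ with $T[k]=\kappa$ span the $\kappa$-isotypic component for $S_k$. By (B), $\Pi$ kills this component exactly when $c_{\lambda\kappa}^\nu=0$. Hence, by the claim,
$$\Pi v_T\ne0\iff c_{\lambda,\,T[k]}^\nu>0 .$$
Finally, for $\kappa\vdash k$, a standard tableau of shape $\nu$ with $T[k]=\kappa$ and $T[m]=\mu$ exists exactly when $\kappa\subseteq\mu\subseteq\nu$. So (4) is nonzero exactly when $(*)$ holds. ∎

It remains to see that the specialization loses nothing. This is immediate from Graham's positivity theorem [G], but it also has an elementary proof.

**Lemma 6.** *If $C_{\lambda\mu}^\nu\ne0$, then $g_{\lambda\mu}^\nu\ne0$.*

*Proof.* Linear combinations here have coefficients in $\mathbb Z[Y]$. Each $a_b$ is either $0$ or $\pm a_{\rho+\delta}$, where $\rho+\delta$ is the decreasing rearrangement of $b$. Sorting preserves componentwise inequalities. So $b\ge\lambda+\delta$ implies $\rho\supseteq\lambda$, and $b\le\lambda+\delta$ implies $\rho\subseteq\lambda$.

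*Step 1: $\lambda,\mu\subseteq\nu$.* The product $s_\mu(X;Y)\,a_{\lambda+\delta}$ is the antisymmetrization of $s_\mu(X;Y)\prod_i(x_i|Y)^{\lambda_i+n-i}$. Every polynomial multiple of $(x|Y)^k$ is a combination of the $(x|Y)^j$ with $j\ge k$. So the product is a combination of the $a_b$ with $b\ge\lambda+\delta$. Thus $\lambda\subseteq\nu$, and by symmetry $\mu\subseteq\nu$.

*Step 2: $c_{\alpha\beta}^\nu>0$ for some $\alpha\subseteq\lambda$ and $\beta\subseteq\mu$.* The polynomial $(x|Y)^k$ is a combination of the $x^j$ with $j\le k$, and $x^k$ is a combination of the $(x|Y)^j$ with $j\le k$. Multilinearity of the determinant gives
$$s_\lambda(X;Y)\in\operatorname{span}\{s_\alpha(X):\alpha\subseteq\lambda\},\qquad s_\gamma(X)\in\operatorname{span}\{s_\rho(X;Y):\rho\subseteq\gamma\}.$$
Expanding the left side of (1) accordingly, we find $\alpha_0\subseteq\lambda$, $\beta_0\subseteq\mu$ and $\gamma\supseteq\nu$ with $c_{\alpha_0\beta_0}^\gamma>0$.

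The derivation $D=\partial/\partial p_1$ of the ring of symmetric functions sends a Schur function to the sum of those obtained by removing one box [M2, I.5, Ex. 3]. Hence $s_\nu$ occurs in $D^{|\gamma|-|\nu|}(s_{\alpha_0}s_{\beta_0})$. By the Leibniz rule, it occurs in some $s_\alpha s_\beta$ with $\alpha\subseteq\alpha_0$ and $\beta\subseteq\beta_0$.

*Step 3.* Since $\beta\subseteq\mu\subseteq\nu$, Lemma 5 gives $g_{\alpha\mu}^\nu\ne0$. Thus $g_{\mu\alpha}^\nu\ne0$, and Lemma 5 gives $\kappa\subseteq\alpha$ with $c_{\mu\kappa}^\nu>0$. Since $\kappa\subseteq\lambda\subseteq\nu$, Lemma 5 now gives $g_{\lambda\mu}^\nu=g_{\mu\lambda}^\nu\ne0$. ∎

The converse of Lemma 6 is trivial, so Lemmas 5 and 6 prove Proposition 2.

## 4. Proof of Theorem 3

Condition $(*)$ implies $d\ge0$ and $\lambda,\mu\subseteq\nu$, which proves the first assertion. Assume these conditions. Let $\mu^+$ and $\nu^+$ be obtained by adding $M$ to each of the $n$ parts of $\mu$ and $\nu$.

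By Proposition 2 with $\lambda$ and $\mu$ exchanged, $C_{\lambda\mu}^\nu\ne0$ if and only if $s_{\nu/\mu}$ contains some $s_\kappa$ with $\kappa\subseteq\lambda$. The same holds for the triple $(\lambda,\mu^+,\nu^+)$, and $\nu^+/\mu^+$ is a translate of $\nu/\mu$. This gives the first equivalence below, and Proposition 2 as stated gives the second:
$$C_{\lambda\mu}^\nu\ne0\iff C_{\lambda\mu^+}^{\nu^+}\ne0\iff c_{\lambda\kappa}^{\nu^+}>0\ \text{ for some }\kappa\subseteq\mu^+.\tag{5}$$

The skew diagram $\tilde\nu/\tilde\lambda$ consists of a copy of $\nu^+/\lambda$ and $n+1$ rows of length $d$. No two of these pieces share a row or column. Hence $s_{\tilde\nu/\tilde\lambda}=s_{\nu^+/\lambda}\,h_d^{\,n+1}$, where $h_d=s_{(d)}$. In terms of the Hall inner product,
$$c_{\tilde\lambda\tilde\mu}^{\tilde\nu}=\big\langle s_{\tilde\mu},\,s_{\nu^+/\lambda}\,h_d^{\,n+1}\big\rangle=\sum_\kappa c_{\lambda\kappa}^{\nu^+}\,\big\langle s_{\tilde\mu/\kappa},\,h_d^{\,n+1}\big\rangle .\tag{6}$$

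Take $\kappa$ with $c_{\lambda\kappa}^{\nu^+}>0$. It has at most $n$ parts, and $|\tilde\mu|-|\kappa|=d+M=(n+1)d$.

If $\kappa\not\subseteq\mu^+$, then $\kappa\not\subseteq\tilde\mu$, and its term in (6) is zero.

If $\kappa\subseteq\mu^+$, then $s_{\tilde\mu/\kappa}$ is a nonempty sum of Schur functions $s_\tau$, where each $\tau$ has size $(n+1)d$ and at most $n+1$ parts. Every such $\tau$ dominates the rectangle $(d^{\,n+1})$. So the Kostka number $\langle s_\tau,h_d^{\,n+1}\rangle$ is positive, and so is the term of $\kappa$ in (6).

Thus (6) is positive exactly when the last condition in (5) holds. ∎

**Example.** Let $n=2$ and $\lambda=\mu=\nu=(1,0)$, so that $C_{\lambda\mu}^\nu=y_3-y_2$. Then $\tilde\lambda=(5,4,3,1,0)$, $\tilde\mu=(3,2,2)$ and $\tilde\nu=(6,5,4,3,2)$. In (6), the partitions $\kappa=(3,1)$ and $\kappa=(2,2)$ contribute $2$ and $3$, so $c_{\tilde\lambda\tilde\mu}^{\tilde\nu}=5$.

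## 5. Proof of Theorem 1

Check that $d\ge0$ and $\lambda,\mu\subseteq\nu$, and answer "zero" if this fails. Otherwise compute $\tilde\lambda,\tilde\mu,\tilde\nu$. This takes $O(n)$ additions, subtractions and comparisons, and increases bit lengths by $O(\log n)$. By Theorem 3, it remains to apply the strongly polynomial test of [DM, MNS] to $c_{\tilde\lambda\tilde\mu}^{\tilde\nu}$.

For completeness we recall that test. It uses two published results.

- **Saturation** [KT]. If $c_{q\alpha,\,q\beta}^{q\gamma}>0$ for some integer $q\ge1$, then $c_{\alpha\beta}^\gamma>0$.
- **Tardos's algorithm** [T]. Feasibility over $\mathbb R$ of a system of linear inequalities with coefficients in $\{0,\pm1\}$ and integer right-hand sides can be decided in strongly polynomial time. The number of operations is polynomial in the dimensions of the system.

Let $r=2n+1$, and pad $\tilde\mu$ with zeros to length $r$. Record an ordinary LR tableau by the number $z_{ij}$ of entries $j$ in row $i$, for $i,j\in[r]$. The classical LR rule says that $c_{\tilde\lambda\tilde\mu}^{\tilde\nu}$ counts the integer solutions of
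$$z_{ij}\ge0,\qquad\sum_jz_{ij}=\tilde\nu_i-\tilde\lambda_i,\qquad\sum_iz_{ij}=\tilde\mu_j,$$
$$\tilde\lambda_{i+1}+\sum_{p\le j}z_{i+1,p}\le\tilde\lambda_i+\sum_{p<j}z_{ip}\quad(i<r),\qquad\qquad\sum_{p\le i}z_{p,j+1}\le\sum_{p<i}z_{pj}\quad(j<r).$$
If this system has a real solution, it has a rational one. Clearing denominators gives $c_{q\tilde\lambda,\,q\tilde\mu}^{q\tilde\nu}>0$ for some $q\ge1$, and saturation gives $c_{\tilde\lambda\tilde\mu}^{\tilde\nu}>0$. So the coefficient is nonzero exactly when the system is feasible, and Tardos's algorithm decides this. ∎

**Corollary 7** (equivariant saturation [AnRY]). *For every integer $q\ge1$, we have $C_{\lambda\mu}^\nu\ne0$ if and only if $C_{q\lambda,\,q\mu}^{q\nu}\ne0$.*

*Proof.* Multiplying $\lambda,\mu,\nu$ by $q$ does not affect the conditions $d\ge0$ and $\lambda,\mu\subseteq\nu$. It multiplies $\tilde\lambda,\tilde\mu,\tilde\nu$ by $q$, which does not affect the feasibility of the system above. ∎

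## References

[AdRY] A. Adve, C. Robichaux, A. Yong, *Vanishing of Littlewood–Richardson polynomials is in P*, Comput. Complexity 28 (2019), 241–257; arXiv:1708.04228.

[AnRY] D. Anderson, E. Richmond, A. Yong, *Eigenvalues of Hermitian matrices and equivariant cohomology of Grassmannians*, Compos. Math. 149 (2013), 1569–1582.

[CFXY] Y. Chen, N. J. Y. Fan, R. Xiong, M. Yao, *Non-vanishing of single, double, and triple Schubert structure constants*, arXiv:2608.17378 (2026).

[DM] J. A. De Loera, T. B. McAllister, *On the computation of Clebsch–Gordan coefficients and the dilation effect*, Experiment. Math. 15 (2006), 7–19.

[F] W. Fulton, *Eigenvalues of majorized Hermitian matrices and Littlewood–Richardson coefficients*, Linear Algebra Appl. 319 (2000), 23–36.

[G] W. Graham, *Positivity in equivariant Schubert calculus*, Duke Math. J. 109 (2001), 599–614.

[IK] V. Ivanov, S. Kerov, *The algebra of conjugacy classes in symmetric groups and partial permutations*, J. Math. Sci. 107 (2001), 4212–4230.

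[JK] G. James, A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.

[K] A. Klyachko, *Stable bundles, representation theory and Hermitian operators*, Selecta Math. 4 (1998), 419–445.

[KT] A. Knutson, T. Tao, *The honeycomb model of $GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture*, J. Amer. Math. Soc. 12 (1999), 1055–1090.

[M1] I. G. Macdonald, *Schur functions: theme and variations*, Sém. Lothar. Combin. 28 (1992), 6th variation.

[M2] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford Univ. Press, 1995.

[MNS] K. D. Mulmuley, H. Narayanan, M. Sohoni, *Geometric complexity theory III: on deciding nonvanishing of a Littlewood–Richardson coefficient*, J. Algebraic Combin. 36 (2012), 103–110.

[MS] A. I. Molev, B. E. Sagan, *A Littlewood–Richardson rule for factorial Schur functions*, Trans. Amer. Math. Soc. 351 (1999), 4429–4443.

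[OO] A. Okounkov, G. Olshanski, *Shifted Schur functions*, St. Petersburg Math. J. 9 (1998), 239–300.

[S] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge Univ. Press, 1999.

[T] É. Tardos, *A strongly polynomial algorithm to solve combinatorial linear programs*, Oper. Res. 34 (1986), 250–256.

[TY] H. Thomas, A. Yong, *Equivariant Schubert calculus and jeu de taquin*, Ann. Inst. Fourier 68 (2018), 275–318.

[Z+] M. R. Zeng, J. Hasan, X. Yang, E. X. Meng, H. Kvinge, *PatternMiner: Automated mathematical discovery through LLM-guided training and interpretation of small models*, arXiv:2611.33966 (2026).
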